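\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Pinf}[1]{\Pi^{\mathrm{in}}_{#1}}
\newcommand{\Sinf}[1]{\Sigma^{\mathrm{in}}_{#1}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\ZFH}{\mathrm{ZF}+V{=}\mathrm{HOD}}
\renewcommand{\phi}{\varphi}

\title{The structural complexity of models of sequential theories}
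\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Scott ranks of models of arbitrary theories that code finite
sequences. A complete sequential theory in a finite language realizes at most
one Scott rank $\leq\omega$. In contrast, every consistent sequential theory
with axioms of bounded quantifier complexity realizes all but finitely many
countable ordinals: for all sufficiently large $\gamma\leq\omega$ it has a
completion with Scott spectrum $\{\gamma\}\cup(\omega,\omega_1)$. The
non-standard models of $\IS{n}$ have exactly the ranks greater than $n$. We also
show that every linearly ordered structure, equipped with its finite sequences,
is first-order bi-interpretable with a model of $\IS{n}$. This characterizes the
models of $\IS{n}$ of finite Scott rank up to bi-interpretability, and it shows
that $\ZFH$ is bi-interpretable with an extension of $\IS{n}$.
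\end{abstract}
\maketitle

Scott~\cite{scott} proved that a countable structure is determined, among
countable structures, by a single sentence of $L_{\omega_1\omega}$. The number
of quantifier alternations that this takes has become the usual measure of how
complicated a structure is. We use the version of this measure due to
Montalb\'an.

Recall the back-and-forth relations on the tuples of a structure. We have
$\bar a\leq_0\bar b$ if the two tuples agree on the first $|\bar a|$
quantifier-free formulas. For $\alpha>0$ we have $\bar a\leq_\alpha\bar b$ if for
all $\beta<\alpha$ and all $\bar d$ there is $\bar c$ with
$\bar b\bar d\leq_\beta\bar a\bar c$. A tuple $\bar a$ is \emph{$\alpha$-free} if
for all $\beta<\alpha$ and all $\bar b$ there are $\bar a',\bar b'$ with
$\bar a\bar b\leq_\beta\bar a'\bar b'$ and $\bar a\not\leq_\alpha\bar a'$.

\begin{theorem}[\cite{montalban}]\label{thm:rank}
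Let $\A$ be countable and $0<\alpha<\omega_1$. Then $\A$ has a
$\Pinf{\alpha+1}$ Scott sentence if and only if all its automorphism orbits are
$\Sinf{\alpha}$ definable, if and only if none of its tuples is $\alpha$-free.
\end{theorem}

The least such $\alpha$ is the \emph{Scott rank} $SR(\A)$. Following
Makkai~\cite{makkai}, we call the set $SS(T)$ of Scott ranks of countable models
of a theory $T$ its \emph{Scott spectrum}.

Montalb\'an and Rossegger~\cite{mr} computed the Scott spectra of the
completions of Peano arithmetic. The spectrum of true arithmetic is
$\{1\}\cup(\omega,\omega_1)$, and that of every other completion is
$\{\omega\}\cup(\omega,\omega_1)$. Gonzalez, \L{}e\l{}yk, Rossegger, and
Szlufik~\cite{glrs} refined this to a classification of Scott sentence
complexities, and Block~\cite{block} showed that Presburger arithmetic has no
such gap. The results on $\PA$ depend on the full induction scheme twice. The
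lower bounds use overspill, and the constructions use definable Skolem
functions. Many of the theories used in the foundations of mathematics have
neither. This article treats them all at once, assuming only that they code
finite sequences.

\begin{definition}
A theory in a finite language is \emph{sequential} if, for some formula
$x\in y$, it proves that there is an empty set and that $x\cup\{y\}$ exists for
all $x$ and $y$. Extensionality is not required. A structure is sequential if
its theory is. A theory is \emph{bounded} if it has a set of axioms, not
necessarily computable, with a common finite bound on the number of quantifier
alternations.
\end{definition}

The theory $\PA^-$ of non-negative parts of discretely ordered rings is
sequential~\cite{jerabek}. So are all its extensions, the usual subsystems of
second-order arithmetic, and the usual theories of sets and classes. Examples of
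bounded sequential theories are the fragments $\IS{n}$ of $\PA$, the systems
$\mathrm{ACA}_0$ and $\Pi^1_1\text{-}\mathrm{CA}_0$, G\"odel--Bernays class
theory, Quine's New Foundations, and their finite extensions. Our main result is
the following.

\begin{theorem}\label{mainthm}
Let $U$ be a consistent sequential theory.
\begin{enumerate}
\item If $U$ is complete, then $SS(U)$ has at most one element $\leq\omega$.
\item If $U$ is bounded, then there is $m_0<\omega$ such that, whenever
$m_0\leq\gamma\leq\omega$, some completion $T$ of $U$ has
\[SS(T)=\{\gamma\}\cup(\omega,\omega_1).\]
In particular, $SS(U)$ contains all but finitely many countable ordinals.
\item For $U=\IS{n}$ with $n\geq1$ one can take $m_0=n+1$, and no non-standard
model has smaller Scott rank. Thus $SS(\IS{n})=\{1\}\cup(n,\omega_1)$.
\end{enumerate}
\end{theorem}

So the gap found in~\cite{mr} occurs in every complete sequential theory,
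whatever induction it has. For a bounded theory, all but finitely much of the
gap is filled by varying the completion. The first two items also imply the
theorem of Enayat and Visser~\cite{ev} that no consistent bounded sequential
theory is complete.

The only model of $\PA$ of finite Scott rank is $\NN$. Our second result shows
that for the fragments of $\PA$ such models are as varied as they could be.
Given a structure $\A$, let $\A^*$ be the structure with three sorts: the
semiring $\NN$, the structure $\A$, and the set $A^{<\omega}$, together with the
length and entry relations for sequences.

\begin{theorem}\label{thm:universal}
Fix $n\geq1$ and a finite relational language containing $<$. For every
structure $\A$ in this language that is linearly ordered by $<$, of any
cardinality, $\A^*$ is first-order bi-interpretable with a non-standard model of
$\IS{n}$. The formulas of the bi-interpretation do not depend on $\A$.
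\end{theorem}

It follows that, up to bi-interpretability, the models of $\IS{n}$ of finite
Scott rank are exactly the linearly ordered sequential structures of finite
Scott rank. It also follows that $\ZFH$ is bi-interpretable with an extension of
$\IS{n}$. Visser~\cite{visser06} proved that distinct extensions of $\PA$ are
never bi-interpretable. Enayat and \L{}e\l{}yk~\cite{el} showed that this fails
for fragments, using pointwise definable models, of the kind studied by Paris
and Kirby~\cite{pk}, that are bi-interpretable with $\NN$. This corresponds to
the case of Theorem~\ref{thm:universal} in which $\A$ is a point.

Several older ideas enter the proofs. The models of finite rank are variants of
the existentially universal structures of model-theoretic forcing, and the
definability of the standard numbers in existentially closed models of
arithmetic is classical; see Hirschfeld and Wheeler~\cite{hw} for both. The
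proof of Theorem~\ref{thm:universal} combines the computable ultrapowers of
Feferman, Scott, and Tennenbaum~\cite{fst} with structural Ramsey theory, which
Abramson and Harrington~\cite{ah} and Schmerl~\cite{schmerl} applied to models
of $\PA$.

In Section~\ref{sec:lower} we prove that a sequential structure of finite Scott
rank defines its standard numbers, and we derive the lower bounds. In
Section~\ref{sec:covers} we construct models of prescribed finite rank. We then
show that their homogeneity is expressed by first-order sentences of bounded
complexity. This takes the place of Skolem functions, and it lets us transfer
infinite Scott ranks from models of arithmetic to any bounded sequential theory.
Section~\ref{sec:orders} codes ordered structures into models of arithmetic and
completes the proofs of Theorems~\ref{mainthm} and~\ref{thm:universal}.

\section{Back-and-forth relations and the standard numbers}\label{sec:lower}

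All languages are finite, and structures are countable whenever Scott ranks are
involved. Unless we say otherwise, definitions and interpretations are
first-order and use no parameters. Interpretations may use tuples and quotients.

We write $\exists_n$ and $\forall_n$ for the finitary prenex formulas with $n$
alternating, possibly empty, blocks of quantifiers and a quantifier-free matrix.
We tacitly put formulas in prenex form. We write $tp_n(\bar a)$ for the set of
$\exists_n$ formulas true of $\bar a$.

We use the following standard facts about sequential theories.

\begin{proposition}[\cite{pudlak}; see also \cite{visser19,ev}]\label{prop:coding}
For every sequential theory $U$ there are formulas with the following properties
in each $\M\models U$.
\begin{enumerate}
\item They interpret a model of $\PA^-$ whose elements, the \emph{numbers} of
$\M$, are equivalence classes of elements of $M$.
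\item They define a partial function $(s)_i$ of an element $s$ and a number $i$.
Every finite tuple $\bar a$ has a \emph{code}, that is, an element $s$ with
$(s)_i=a_i$ for all $i<|\bar a|$.
\item For each $n$ there is a formula $\Sat_n(e,s)$ such that
$\Sat_n(\ulcorner\phi\urcorner,s)\leftrightarrow\phi(\bar a)$ holds whenever
$\phi(v_0,\dots,v_k)$ is $\exists_n$ and $s$ is a code for
$\bar a=(a_0,\dots,a_k)$.
\end{enumerate}
\end{proposition}

We identify $\omega$ with the initial segment of standard numbers. Each
$i\in\omega$ is defined by asserting that there is a chain of $i$ successors
starting at zero. Hence the formulas $(s)_i=x$, for $i\in\omega$, have bounded
complexity.

We say that $\M$ \emph{defines $\omega$} if the set of standard numbers is
definable in $\M$. Parameters make no difference here. If $\theta(x,\bar p)$
defines $\omega$, then $\omega$ is the intersection of all sets
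$\theta(x,\bar q)$ that contain $0$ and are closed under successor.

For $n\geq1$ consider two saturation properties of a structure $\M$.
\begin{itemize}
\item[$(A_n)$] If $1\leq j<n$, if $q(\bar x,\bar y)$ is the set of $\forall_j$
formulas true of some tuple in $\M$, and if $q(\bar a,\bar y)$ is finitely
satisfiable in $\M$, then $q(\bar a,\bar y)$ is realized in $\M$.
\item[$(B_n)$] Every computable set of $\exists_{n+1}$ formulas in finitely many
variables that is finitely satisfiable in $\M$ is realized in $\M$.
\end{itemize}

\begin{lemma}\label{lem:types}
Suppose that $\M$ satisfies $(A_n)$ and that
$tp_n(\bar b)\subseteq tp_n(\bar a)$. Then every $\Sinf{n}$ formula true of
$\bar b$ is true of $\bar a$.
\end{lemma}
\begin{proof}
We prove the statement with $j$ in place of $n$, by induction on $j\leq n$. It
holds for $j=1$ because a $\Sinf{1}$ formula is a disjunction of $\exists_1$
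formulas.

Let $j<n$ and $tp_{j+1}(\bar b)\subseteq tp_{j+1}(\bar a)$. Suppose that
$\psi(\bar b,\bar d)$ holds, where $\psi$ is $\Pinf{j}$. The set of $\forall_j$
formulas true of $\bar b\bar d$ is finitely satisfiable over $\bar a$, so it is
realized by some $\bar a\bar c$. Then
$tp_j(\bar a\bar c)\subseteq tp_j(\bar b\bar d)$. The induction hypothesis,
applied to $\neg\psi$, gives $\psi(\bar a,\bar c)$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\M$ is sequential and satisfies $(A_n)$ and $(B_n)$, then $SR(\M)>n$.
\end{lemma}
\begin{proof}
Let $\delta(x)$ say that $x$ represents a number $e$ and that $\neg\Sat_n(e,s)$
holds for some code $s$ of $x$. Every $\exists_n$ formula in one variable
disagrees with $\delta$ at the representatives of its own G\"odel number. So not
every formula is equivalent in $\M$ to an $\exists_n$ formula. The $\exists_n$
definable relations are closed under finite unions, finite intersections, and
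projections, and hence they are not closed under complements. Fix a $\forall_n$
formula $\phi(\bar x)$ that is not equivalent in $\M$ to any $\exists_n$
formula.

We claim that the set
\[\{\phi(\bar y),\neg\phi(\bar x)\}\cup
\{\psi(\bar y)\to\psi(\bar x):\psi\in\exists_n\}\]
is finitely satisfiable. Suppose that the part involving $\psi_1,\dots,\psi_r$
is not satisfiable. Then $\phi$ is equivalent to the disjunction, over the
tuples $\bar b$ satisfying $\phi$, of the conjunction of those $\psi_i$ that are
true of $\bar b$. There are only finitely many distinct disjuncts, so this
contradicts the choice of $\phi$.

By $(B_n)$ the set is realized by some $\bar a,\bar b$. These tuples are not
automorphic. By Lemma~\ref{lem:types}, the orbit of $\bar b$ is not $\Sinf{n}$
definable.
\end{proof}

\begin{lemma}\label{lem:overspill}
Suppose that $\M$ is sequential and does not define $\omega$. Let
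$\Gamma(\bar x,\bar y)$ be a set of $\exists_n$ formulas whose G\"odel numbers
are the standard members of a set $D$ definable with parameters. Let
$\chi(\bar y)$ be any formula with parameters. If
$\Gamma(\bar a,\bar y)\cup\{\chi(\bar y)\}$ is finitely satisfiable, then it is
realized. In particular, $\M$ satisfies $(A_n)$ and $(B_n)$ for all $n$.
\end{lemma}
\begin{proof}
Consider the numbers $k$ for which there are a tuple $\bar y$ satisfying $\chi$
and a code $s$ for $\bar a\bar y$ such that $\Sat_n(e,s)$ holds for all $e\in D$
below $k$. This set is definable with parameters and contains $\omega$. Thus it
has a non-standard member, and the corresponding $\bar y$ is as required.

For the last statement, note that computable sets are represented in $\PA^-$.
The set of $\forall_j$ formulas true of a tuple is the standard part of a set
defined from $\Sat_{j+1}$ and a code for that tuple.
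\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:overspill} give the following.

\begin{theorem}\label{thm:definesomega}
Every sequential structure of finite Scott rank defines $\omega$.
\end{theorem}

\subsection{Complete theories}
The next lemma extends the theorem of~\cite{glrs} that non-atomic models of
$\PA$ have Scott rank greater than $\omega$. The parity argument at the end is
the one behind Ehrenfeucht's lemma~\cite{ehrenfeucht}.

\begin{lemma}\label{lem:aboveomega}
Suppose that $\M$ is sequential and does not define $\omega$. Let $I$ be a
definable initial segment of the numbers that is a subsemiring and satisfies
induction for all formulas of $\M$ with parameters. If some $a\in I$ is not
definable in $\M$, then $SR(\M)>\omega$.
\end{lemma}
\begin{proof}
Assume that $SR(\M)\leq\omega$ and let $a_0\in M$ represent $a$. The orbit of
$a_0$ is defined by a $\Sinf{\omega}$ formula, and therefore by one of its
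disjuncts. So it is $\Sinf{n}$ definable for some finite $n$.

For a number $e$ coding an $\exists_n$ formula in one variable, say that a
number $x$ \emph{meets} $e$ if $\Sat_n(e,s)$ holds for some code $s$ of some
representative of $x$. For $x,y,k\in I$ write $x\approx_k y$ if $x$ and $y$ meet
the same $e<k$. For $x>0$ in $I$, let $\kappa(x)$ be the greatest $k\leq x$ such
that $x\approx_k y$ for some $y<x$, and let $f(x)$ be the least such $y$.

Suppose that $\kappa(a)$ is standard. As $a$ is non-standard, it is then the
least element of its $\approx_{\kappa(a)+1}$ class. This class is described by
finitely many standard formulas, so $a$ is definable, contrary to assumption.
Hence $\kappa(a)$ is non-standard.

It follows that every formula in $tp_n(a_0)$ is true of some representative of
$f(a)$. By Lemma~\ref{lem:overspill} a single representative satisfies them all,
and by Lemma~\ref{lem:types} it lies in the orbit of $a_0$. So some automorphism
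sends $a$ to $f(a)$. But induction in $I$ lets us define the number of
applications of $f$ needed to reach $0$, and its parity is different at $a$ and
at $f(a)$.
\end{proof}

\begin{theorem}\label{thm:complete}
The Scott spectrum of a complete sequential theory has at most one element
$\leq\omega$.
\end{theorem}
\begin{proof}
Let $\M\equiv\M'$ be sequential with $SR(\M)<\omega$ and $SR(\M')\leq\omega$. It
suffices to show that the two ranks are equal. By
Theorem~\ref{thm:definesomega}, some formula $\theta$ defines $\omega$ in $\M$.
Let $I$ be the set that $\theta$ defines in $\M'$. By elementary equivalence,
$I$ is an initial subsemiring of the numbers, it satisfies induction for all
formulas, and each of its definable elements is standard.

If $I\neq\omega$, then induction in $I$ shows that $\M'$ does not define
$\omega$, and Lemma~\ref{lem:aboveomega} gives $SR(\M')>\omega$. Hence $\theta$
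defines $\omega$ in both structures.

We can therefore quantify over finite tuples, in the same way in both
structures, by quantifying over codes and over lengths satisfying $\theta$. The
relation $\leq_0$ on coded tuples is definable from $\Sat_0$. By induction on
$n$, each $\leq_n$ is defined by the same formula in $\M$ and $\M'$. So a single
first-order sentence expresses in both structures that no tuple is $n$-free. By
Theorem~\ref{thm:rank}, $SR(\M)\leq n$ if and only if $SR(\M')\leq n$.
\end{proof}

We do not determine the rest of the spectrum of an arbitrary complete sequential
theory.

\begin{question}
Does every complete sequential theory have models of all Scott ranks greater
than $\omega$?
\end{question}

\subsection{Fragments of Peano arithmetic}
The exact bound for $\IS{n}$ needs a finer argument. Here $\Sigma_n$ and $\Pi_n$
are the usual classes of the arithmetical hierarchy. We use that $\IS{n}$ proves
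the least number principle, collection, and bounded comprehension for $\Sigma_n$
formulas, and that it has a $\Sigma_n$ satisfaction predicate $\Sat_{\Sigma_n}$
for them~\cite[Chapter I]{hp}.

\begin{theorem}\label{thm:isigma}
If $n\geq1$ and $\M\models\IS{n}$ is non-standard, then $SR(\M)>n$.
\end{theorem}
\begin{proof}
The $\Sigma_n$ type of every tuple is the standard part of an $\M$-finite set.
By $\Sigma_n$ collection and overspill, every finitely satisfiable set of
$\Sigma_n$ formulas that is coded in this way is realized. In particular, $\M$
satisfies $(A_n)$.

Assume that $SR(\M)\leq n$. We first observe the following.
\begin{itemize}
\item[$(*)$] If $\phi$ is $\Sigma_n$ and $\M\models\neg\phi(\bar b)$, then there
is a $\Sigma_n$ formula $\psi$ true of $\bar b$ such that
$\M\models\forall\bar x(\psi(\bar x)\to\neg\phi(\bar x))$.
\end{itemize}
Otherwise some $\bar a$ satisfies both $\phi$ and the $\Sigma_n$ type of
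$\bar b$. By Lemma~\ref{lem:types} it lies in the orbit of $\bar b$, which is
absurd.

By the diagonal lemma there is a $\Sigma_n$ formula $R(x,y)$ equivalent to the
following statement: there is a $\Sigma_n$ formula $\psi<x$ such that
$\Sat_{\Sigma_n}(\psi,\langle x,y\rangle)$ holds and the $\Pi_n$ sentence
$\forall u\forall v(\psi(u,v)\to\neg R(u,v))$ belongs to the set coded by $y$.
Let $d$ code an $\M$-finite set whose standard part is the $\Pi_n$ theory of
$\M$.

If $x$ is standard, then $R(x,d)$ implies $\neg R(x,d)$. If $x$ is non-standard,
then $\neg R(x,d)$ implies $R(x,d)$ by $(*)$. So $R(x,d)$ defines the set of
non-standard elements, contradicting the least number principle for $\Sigma_n$
formulas.
\end{proof}

\section{Homogeneous models and covers}\label{sec:covers}

Throughout this section $U$ is a consistent bounded sequential theory.

\begin{definition}
A number $m\geq2$ is \emph{adequate} for $U$ if $U$ is axiomatized by
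$\forall_{m+1}$ sentences and, uniformly in $i\in\omega$, the formula $(s)_i=x$
is equivalent in $U$ to an $\exists_{m-1}$ formula and $\exists x\,(s)_i=x$ is
equivalent in $U$ to a $\forall_{m-1}$ formula.
\end{definition}

\begin{lemma}\label{lem:adequate}
All sufficiently large $m$ are adequate for $U$. If $U=\IS{n}$ with $n\geq1$,
then every $m>n$ is adequate for the usual coding of sequences.
\end{lemma}
\begin{proof}
The first statement is clear. For the second, recall that in
$\mathrm{I}\Delta_0+\exp$ every $\Sigma_1$ formula is equivalent to an
$\exists_1$ formula~\cite{gd}. So embeddings between models of this theory are
$\Delta_0$-elementary, and the theory is preserved under unions of chains. It is
therefore axiomatized by $\forall_2$ sentences. Over it, the $\Pi_{n+2}$ axioms
of $\IS{n}$ are equivalent to $\forall_{n+2}$ sentences. Finally, the usual
entry function is total and has an $\exists_1$ graph.
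\end{proof}

\subsection{Models of prescribed finite rank}
Fix an adequate $m$. Let $W$ be a set of $\exists_m$ sentences that is maximal
among those consistent with $U$, and let
\[X=W^{(\omega)}=\{\langle j,x\rangle:x\in W^{(j)}\}.\]
Call a set of $\exists_m$ formulas \emph{consistent} if it is consistent with
$U\cup W$. By the maximality of $W$, this holds exactly when the existential
closure of each of its finite conjunctions belongs to $W$.

A \emph{maximal type} is a maximal consistent set of $\exists_m$ formulas in a
given finite tuple of variables. Every consistent $\Gamma$ in these variables
extends to a maximal type that is computable from $(\Gamma\oplus W)'$.

The restriction $q(\bar x)$ of a maximal type $p(\bar x,\bar y)$ is again
maximal. Indeed, $q$ contains $\exists\bar y\,\psi$ for every $\psi\in p$, so
every $\exists_m$ formula in $\bar x$ that is consistent with $q$ is consistent
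with $p$.

\begin{lemma}\label{lem:generic}
There is a countable model $\M_m$ of $U$ with the following properties.
\begin{enumerate}
\item Its $\exists_m$ theory is $W$, and each $tp_m(\bar a)$ is a maximal type
arithmetical in $W$.
\item If $\Gamma(\bar x,\bar y)$ is a set of $\exists_m$ formulas arithmetical
in $W$ and $\Gamma(\bar a,\bar y)$ is finitely satisfiable, then it is realized.
\item The relation $tp_m(\bar a)=tp_m(\bar b)$ is a back-and-forth system.
\item $\M_m$ has a copy with universe $\omega$ whose $\exists_m$ diagram is
computable in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build a chain $W=p_0\subseteq p_1\subseteq\cdots$ of maximal types
arithmetical in $W$, in growing finite sets of variables. List, with infinitely
many repetitions, all sets $\Gamma(\bar x,\bar y)$ of $\exists_m$ formulas that
are arithmetical in $W$. At stage $t$ consider the $t$th set, and rename
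$\bar y$ to new variables. If $\bar x$ is among the variables of $p_t$ and
$p_t\cup\Gamma$ is consistent, extend this union to a maximal type $p_{t+1}$.
Otherwise let $p_{t+1}=p_t$. The oracle $X$ can carry out this construction,
keeping track of an index for each $p_t$ relative to a finite jump of $W$.

Realize $p=\bigcup_t p_t$ in a model $\B$ of $U$, and let $M_m$ be the set of
values of the variables. By maximality, the $\exists_m$ formulas true of these
values in $\B$ are exactly those in $p$. Taking $\Gamma$ to be a singleton shows
that $M_m$ contains witnesses for all $\exists_m$ formulas over $M_m$ that are
satisfiable in $\B$. By the Tarski--Vaught argument, $M_m$ is the universe of a
substructure $\M_m$, and $\exists_m$ formulas are absolute between $\M_m$ and
$\B$. So $\M_m$ satisfies the $\forall_{m+1}$ sentences true in $\B$, and hence
$U$. Items (1), (2), and (4) are now immediate from the construction.

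For (3), let $tp_m(\bar a)=tp_m(\bar b)$ and $c\in M_m$. Then $tp_m(\bar ac)$ is
finitely satisfiable over $\bar b$, so it is contained in $tp_m(\bar bd)$ for
some $d$. The two types are equal by maximality.
\end{proof}

\begin{theorem}\label{thm:finite}
$SR(\M_m)=m$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:generic}, $\M_m$ satisfies $(A_{m-1})$ and $(B_{m-1})$. So
$SR(\M_m)\geq m$ by Lemma~\ref{lem:lower}.

For the other inequality we collect the witnesses for a whole type in one
element. Fix $\bar a$ and list $tp_m(\bar a)$ as
$\exists\bar z_i\,\pi_i(\bar x,\bar z_i)$ for $i\in\omega$, where each $\pi_i$
is $\forall_{m-1}$. Choose consecutive disjoint intervals $J_i\subseteq\omega$
with $|J_i|=|\bar z_i|$, and index $\bar z_i$ by $J_i$. Let $\pi_i'(\bar x,s)$
be
\[\bigwedge_{j\in J_i}\exists z\,(s)_j=z\ \land\
\forall\bar z_i\Big(\bigwedge_{j\in J_i}(s)_j=z_j\to\pi_i(\bar x,\bar z_i)\Big).\]
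Since $m$ is adequate, we may take this formula to be $\forall_{m-1}$. The set
$\{\pi_i'(\bar a,s):i\in\omega\}$ is arithmetical in $W$ and finitely
satisfiable, so it is realized. Thus the $\Sinf{m}$ formula
\[\exists s\bigwedge_{i\in\omega}\pi_i'(\bar x,s)\]
is true of $\bar a$. If it is true of $\bar b$, then
$tp_m(\bar a)\subseteq tp_m(\bar b)$. The two types are then equal by
maximality, so $\bar b$ is automorphic to $\bar a$. Hence the formula defines
the orbit of $\bar a$.
\end{proof}

\subsection{Covers}
A sequential theory may force its models to have many automorphisms, so we
cannot expect them to be bi-interpretable with models of arithmetic. We weaken
one half of the definition of bi-interpretability, replacing a definable
isomorphism by a definable back-and-forth system. For an interpretation $F$, let
$F(\B)$ be the structure that its formulas define in $\B$.

\begin{definition}
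The structure $\M=F(\B)$ \emph{covers} $\B$ if there is an interpretation $G$
such that
\begin{enumerate}
\item[(C1)] some isomorphism $\iota:\B\to G(\M)$ is definable in $\B$, and
\item[(C2)] there is a back-and-forth system between $\M$ and $F(G(\M))$,
containing the empty pair, whose restriction $\varepsilon_k$ to $k$-tuples is
definable in $\M$ for each $k$.
\end{enumerate}
\end{definition}

Bi-interpretable structures cover each other.

\begin{lemma}\label{lem:coverrank}
Let $\B$ be countable and suppose that $\M$ covers $\B$. Then
$SR(\B)\leq d+SR(\M)$ for some $d<\omega$. If $SR(\B)$ is infinite, then
$SR(\M)=SR(\B)$.
\end{lemma}
\begin{proof}
Translation along a fixed interpretation takes $\Sinf{\alpha}$ formulas to
$\Sinf{d+\alpha}$ formulas, for a finite $d$ that does not depend on $\alpha$.

Every automorphism of $\M$ induces an automorphism of $G(\M)$. Conversely, every
automorphism of $\B$ induces one of $\M$, and this commutes with $\iota$ because
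$\iota$ is definable. Let $\bar b$ be a tuple from $\B$ and let $\bar u$ be a
tuple from $\M$ representing $\iota(\bar b)$. Then $\bar b'$ is in the orbit of
$\bar b$ if and only if $\iota(\bar b')$ is represented by a tuple in the orbit
of $\bar u$. Translating along $F$ gives the first statement.

Now let $\bar a$ be a $k$-tuple from $\M$. For a suitable tuple $\bar e$ from
$G(\M)$, write $[\bar e]$ for the $k$-tuple from $F(G(\M))$ that it represents.
Choose $\bar e$ with $\varepsilon_k(\bar a,[\bar e])$. We claim that the orbit
of $\bar a$ is
\[\{\bar a':\varepsilon_k(\bar a',[\bar e'])\text{ for some $\bar e'$ automorphic
to $\bar e$ in }G(\M)\}.\]
This set is invariant and contains $\bar a$. Suppose that $\bar a'$ belongs to
it, as witnessed by $\bar e'$. By (C2) and countability,
\[(\M,\bar a)\cong(F(G(\M)),[\bar e])\cong(F(G(\M)),[\bar e'])\cong(\M,\bar a').\]
This proves the claim.

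If $SR(\B)=\alpha\geq\omega$, then $d+\alpha=\alpha$, and the claim gives
$SR(\M)\leq\alpha$. By the first statement $SR(\M)$ is infinite, and therefore
at least $\alpha$.
\end{proof}

\begin{theorem}\label{thm:cover}
There are an interpretation $F$ and a number $r$ such that
$F(\NN,X)\cong\M_m$ and the following holds. If $\K$ satisfies all $\forall_r$
sentences true in $(\NN,X)$, then $F(\K)$ is a model of $U$ and covers $\K$.
\end{theorem}
\begin{proof}
Let $F$ define in $(\NN,X)$ the copy of $\M_m$ given by
Lemma~\ref{lem:generic}(4). We first show that $\M_m$ covers $(\NN,X)$.

By Theorems~\ref{thm:finite} and~\ref{thm:definesomega}, $\M_m$ defines
$\omega$. Using $\Sat_m$ it also defines $W$. Say that a set $Z\subseteq\omega$
is \emph{coded} if
\[Z=\{i\in\omega:\exists x\,((s)_{i+1}=x\land(s)_0=x)\}\]
for some $s\in M_m$. By Lemma~\ref{lem:generic}(2) and the adequacy of $m$,
every set arithmetical in $W$ is coded. The statement
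$Z=\{\langle j,x\rangle\in X:j\leq k\}$ is an arithmetical property of $Z$, $W$,
and $k$. The set $X$ is the union of the coded sets that have this property for
some $k$, so $X$ is definable in $\M_m$. Let $G$ be the resulting interpretation
of $(\NN,X)$ on the standard numbers of $\M_m$.

The map sending $k$ to the $k$th standard number of $F(\NN,X)$ is definable in
$(\NN,X)$ by recursion. This gives (C1).

For (C2), let $\varepsilon_k(\bar x,\bar y)$ say that $\bar x$ satisfies the
same $\exists_m$ formulas in $\M_m$ as $\bar y$ does in $F(G(\M_m))$. This is a
back-and-forth system by Lemma~\ref{lem:generic}(3). To define it, quantify over
$e\in\omega$ and compare $\Sat_m(e,s)$, for a code $s$ of $\bar x$, with the
$\exists_m$ diagram of the copy, which is definable from $X$. The definition
depends on $k$ only through the numerals up to $k$ and the formulas that specify
the entries of the codes. So the complexity of $\varepsilon_k$ is bounded
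independently of $k$.

Now consider the sentences in the language of $(\NN,X)$ that express the
following:
\begin{itemize}
\item the interpretations involved are well defined, and (C1) holds;
\item the structure defined by $F$ satisfies the $\forall_{m+1}$ axioms of $U$;
\item in that structure, $\varepsilon_0$ holds, each $\varepsilon_k$ is a
well-defined relation preserving unnested atomic formulas and their negations,
and each pair in $\varepsilon_k$ extends, back and forth, to pairs in
$\varepsilon_{k+1}$.
\end{itemize}
These sentences are true in $(\NN,X)$ and have bounded complexity. Choose $r$ so
that all of them are $\forall_r$.
\end{proof}

\section{Reducing ordered structures to models of arithmetic}\label{sec:orders}

Theorem~\ref{thm:cover} reduces the problem of realizing infinite Scott ranks to
models of arithmetic with one additional predicate. We deal with these first,
and then turn to Theorem~\ref{thm:universal}.

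\subsection{Gaifman's extensions}
Let $\PA^*$ be Peano arithmetic with an additional unary predicate and induction
for all formulas. We use the following result of Gaifman~\cite{gaifman};
see~\cite[Section 3.3]{ks}. For every completion $T$ of $\PA^*$ there is a type
$p(x)$, omitted in the prime model, with the following property. For each linear
order $\Lo$ there is a model $\K_\Lo$ of $T$ that is generated under Skolem
terms by an increasing indiscernible sequence $(c_l)_{l\in L}$, and in which the
realizations of $p$ are exactly the $c_l$.

For $\PA$ the next proposition is due to Montalb\'an and Rossegger~\cite{mr}. We
include a proof to cover the additional predicate.

\begin{proposition}\label{prop:gaifman}
If $\Lo$ is countable and non-empty, then $SR(\K_\Lo)=\omega+SR(\Lo)$.
\end{proposition}
\begin{proof}
The model $\K_\Lo$ is non-standard and satisfies induction, so it does not
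define $\omega$. Its generators are not definable. Hence $SR(\K_\Lo)>\omega$ by
Lemma~\ref{lem:aboveomega}. Its automorphisms are exactly those induced by
automorphisms of $\Lo$.

Let $\alpha\geq1$. Relativizing to the $\Pinf{\omega}$ formula $\bigwedge p$
turns $\Sinf{\alpha}$ formulas about $\Lo$ into $\Sinf{\omega+\alpha}$ formulas
about $\K_\Lo$. For Skolem terms $\bar t$, the orbit of $\bar t(c_{\bar l})$
consists of the tuples $\bar t(c_{\bar l'})$ with $\bar l'$ in the orbit of
$\bar l$. Thus $SR(\K_\Lo)\leq\omega+SR(\Lo)$.

By Lemmas~\ref{lem:types} and~\ref{lem:overspill}, the truth of a
$\Pinf{\omega}$ formula in $\K_\Lo$ depends only on first-order types. Its truth
at $\bar t(c_{\bar l})$ therefore depends only on the order type of $\bar l$,
and is expressed in $\Lo$ by a finitary quantifier-free formula. An existential
quantifier over $\K_\Lo$ can be replaced by a disjunction over Skolem terms
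followed by existential quantifiers over $\Lo$. By induction on $\alpha\geq1$,
each $\Sinf{\omega+\alpha}$ property of $\bar t(c_{\bar l})$ is a
$\Sinf{\alpha}$ property of $\bar l$. So $SR(\K_\Lo)=\omega+\alpha$ implies
$SR(\Lo)\leq\alpha$.
\end{proof}

\subsection{A Ramsey ultrapower}
In $\K_\Lo$ the generators are only type-definable. For
Theorem~\ref{thm:universal} we need a model in which both the generators and the
evaluation of terms are first-order definable. We obtain one by allowing only
terms of bounded arithmetical complexity.

Fix $n\geq1$ and a finite relational language containing $<$, and let
$Y=\emptyset^{(n+2)}$. Let $\C$ be the class of non-empty finite structures in
this language that are linearly ordered by $<$, taken up to isomorphism. We use
the structural Ramsey theorem.

\begin{theorem}[\cite{nr,ah}]\label{thm:ramsey}
For all $D,E\in\C$ there is $E'\in\C$ with the following property. For every
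$2$-coloring of the copies of $D$ in $E'$, there is a copy of $E$ in $E'$ in
which all copies of $D$ have the same color.
\end{theorem}

Let $\mathcal R$ be a computable structure on $\omega$, with the usual order,
that is computably divided into consecutive finite intervals $B_0<B_1<\cdots$
listing the members of $\C$. We call these intervals \emph{blocks}.

The \emph{degree} of a subset of a block is the largest $k$ such that all
members of $\C$ of size at most $k$ embed into it. A set $H\subseteq\omega$ is
\emph{large} if it is $Y$-computable and the degrees of the sets $H\cap B_i$ are
unbounded. For $D\in\C$, let $H^D$ be the set of increasing tuples that
enumerate a copy of $D$ inside a single $H\cap B_i$. If $H$ is large, then $H^D$
is infinite.

\begin{lemma}\label{lem:thin}
Let $H$ be large and $D\in\C$.
\begin{enumerate}
\item If $Z\subseteq\omega^{|D|}$ is $Y$-computable, then there is a large
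$H'\subseteq H$ such that $H'^D$ is contained in $Z$ or disjoint from $Z$.
\item If $f:\omega^{|D|}\to\omega$ is $Y$-computable, then there is a large
$H'\subseteq H$ such that, for every $\bar x\in H'^D$, the value $f(\bar x)$ is
an entry of $\bar x$, or lies below the block of $\bar x$, or is not in $H'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), consider the subsets of $H\cap B_i$ all of whose copies of $D$ are in
$Z$. Let $H_i^+$ be the first such subset of maximal degree. Define $H_i^-$ in
the same way from the complement of $Z$. By Theorem~\ref{thm:ramsey}, one of
$\bigcup_iH_i^+$ and $\bigcup_iH_i^-$ is large.

For (2), there are finitely many ways to extend $D$ by one new point $v$ to some
$D^+\in\C$. For each of them, apply (1) to the set $Z$ of those copies of $D^+$
in which $v$ is the value of $f$ on the other points. The resulting large set
contains, within one block, a copy of $D$ together with two different points
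that extend it to $D^+$ in the given way. So its copies of $D^+$ cannot all be
in $Z$, and hence none is. After finitely many steps we have a large
$\hat H\subseteq H$ such that, for $\bar x\in\hat H^D$, if $f(\bar x)$ is in
$\hat H$ and in the block of $\bar x$, then it is an entry of $\bar x$.

Now choose $i_0<i_1<\cdots$, computably in $Y$, so that $\hat H\cap B_{i_k}$ has
degree at least $k$ and $B_{i_k}$ lies above all values of $f$ on tuples from
the blocks chosen earlier. Let $H'=\hat H\cap\bigcup_kB_{i_k}$.
\end{proof}

Fix large sets $H_0\supseteq H_1\supseteq\cdots$ such that the conclusion of
each instance of Lemma~\ref{lem:thin} is satisfied by some $H_t$. Being an index
for a large subset that satisfies a given instance is an arithmetical property.
By always choosing the least index, we may therefore assume that a $Y$-index for
$H_t$ is an arithmetical function of $t$.

Let $\A$ be a non-empty linearly ordered structure in our language. Let $\bar a$
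be a non-empty increasing tuple from $\A$, of isomorphism type $D$. The
$Y$-computable sets that contain some $H_t^D$ form a non-principal ultrafilter
on the $Y$-computable subsets of $\omega^{|D|}$. We say that they contain
\emph{almost all} $\bar x$. If $\bar a$ is a subtuple of $\bar a'$, of type
$D'$, then the corresponding projection maps $H_t^{D'}$ into $H_t^D$. So these
ultrafilters cohere.

Let $\K(\A)$ be the direct limit of the corresponding ultrapowers of $\NN$,
formed with total $Y$-computable functions. We write $f(c_{\bar a})$ for the
element represented by $f$ at $\bar a$, and $c_a$ for the element represented by
the identity function at $a$. The $c_a$ are non-standard, and we call them the
\emph{generators}.

Call a formula \emph{tame} if each of its subformulas defines a $Y$-computable
relation in $\NN$. \L{}o\'s's theorem holds for tame formulas:
\[\K(\A)\models\phi(\bar f(c_{\bar a}))\iff
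\NN\models\phi(\bar f(\bar x))\text{ for almost all }\bar x.\]
In the usual induction, the existential step uses the function that returns the
least witness if there is one, and $0$ otherwise. This function is
$Y$-computable. Since $\Pi_{n+2}$ formulas are tame, $\K(\A)\models\IS{n}$.

\subsection{Interpreting $\A^*$ in $\K(\A)$}
By Post's theorem there is a $\Pi_{n+2}$ formula $\Theta$ such that
\[\Phi(e,u,y):=\exists t\,\Theta(e,u,y,t)\]
says in $\NN$ that the $e$th partial $Y$-computable function sends $u$ to $y$.
By \L{}o\'s's theorem, $\Phi$ defines a partial function of $(e,u)$ in $\K(\A)$.
If $e\in\omega$ is an index for a total function $g$, then $\Phi(e,\cdot,\cdot)$
defines the natural extension $f(c_{\bar a})\mapsto(g\circ f)(c_{\bar a})$ of
$g$. Thus the natural extensions of $Y$-computable functions and relations are
definable in $\K(\A)$, uniformly in their indices.

In particular, this applies to the length and entry functions of a fixed
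computable bijection $\langle\cdot\rangle:\omega^{<\omega}\to\omega$. Every
finite tuple $\bar y$ from $\K(\A)$ has a unique code $\langle\bar y\rangle$,
and every element $y$ of $\K(\A)$ satisfies
\begin{equation}\label{eq:generated}
\Phi(e,\langle c_{\bar a}\rangle,y)
\end{equation}
for some $\bar a$ and some index $e\in\omega$ of a total function.

\begin{lemma}\label{lem:definable}
The model $\K(\A)$ defines $\omega$ and the set of generators, by formulas that
do not depend on $\A$.
\end{lemma}
\begin{proof}
We claim that $x$ is non-standard if and only if
\[\exists u\,\forall y\,\exists e<x\,\exists z\,(z>y\land\Phi(e,u,z)).\]
For standard $x$ this fails, since each $u$ yields only finitely many values
$z$. For non-standard $x$ take $u=c_a$ for any $a$. Given $y$, write
$y=f(c_{\bar a})$ with $a$ occurring in $\bar a$. Let $g(v)$ be one more than
the largest value of $f$ on tuples from the block of $v$. Then $y<g(c_a)$, and
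we let $e$ be a standard index for $g$.

So $\omega$ is definable, and with it the arithmetical sequence of indices for
the sets $H_t$. Therefore the intersection $P$ of the natural extensions of the
$H_t$, for $t\in\omega$, is definable. All generators lie in $P$, and they all
lie in the same non-standard block. By Lemma~\ref{lem:thin}(2), an element
$f(c_{\bar a})$ of $P$ is either a generator or lies in an earlier block. Hence
the generators are the elements of $P$ in the last block that meets $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The map $a\mapsto c_a$ is an isomorphism from $\A$ onto the generators, equipped
with the natural extensions of the relations of $\mathcal R$. By
Lemma~\ref{lem:definable} we can interpret the three sorts of $\A^*$ in $\K(\A)$
as the standard numbers, the generators, and the codes of sequences of generators
of standard length.

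Conversely, interpret $\K(\A)$ in $\A^*$ on the pairs $(e,\bar a)$, where
$\bar a$ is a non-empty increasing sequence and $e$ is an index for a total
$Y$-computable function. Such a pair represents the element $y$
in~\eqref{eq:generated}. Whether an atomic formula holds of given pairs is an
arithmetical property of their indices and of the atomic type of the
concatenation of their sequences. It is therefore definable in $\A^*$.

The isomorphism from $\K(\A)$ to its copy under the composite interpretation is
defined by~\eqref{eq:generated}. The isomorphism from $\A^*$ to its copy sends a
number to the class of a constant function, a point to the class of a
projection, and a sequence to the class of the function that lists the
appropriate coordinates. It is definable in $\A^*$ because indices for these
functions can be found computably. None of the formulas used depends on $\A$.
\end{proof}

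\begin{corollary}\label{cor:classification}
Let $n\geq1$. Every sequential structure of finite Scott rank with a definable
linear order is bi-interpretable with a model of $\IS{n}$ of finite Scott rank.
Conversely, every model of $\IS{n}$ of finite Scott rank is such a structure.
\end{corollary}
\begin{proof}
Let $\M$ be such a structure. We may assume that its language is relational and
contains the order. By Theorem~\ref{thm:definesomega} it defines $\omega$, so
the coding of tuples interprets $\M^*$ in $\M$. In $\M^*$ we can define by
recursion the isomorphism between the sort $\NN$ and the standard numbers of
$\M$, and then the correspondence between sequences and their codes. So $\M$ is
bi-interpretable with $\M^*$, and hence with $\K(\M)$. The latter has finite
Scott rank by Lemma~\ref{lem:coverrank}. The converse is clear.
\end{proof}

\begin{corollary}\label{cor:zf}
For every $n\geq1$, the theory $\ZFH$ is bi-interpretable with an extension of
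$\IS{n}$ in the language of arithmetic.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:universal} to the language $\{\in,<\}$. Since $\IS{n}$ is
finitely axiomatizable~\cite{hp}, a single sentence $\chi$ says that the
formulas obtained define a bi-interpretation with a model of $\IS{n}$. The proof
above shows in $\mathrm{ZF}$ that $\A^*\models\chi$ for every linearly ordered
set structure $\A$. Let $<$ be the definable well-order of $V$. By reflection,
$\ZFH$ proves $\chi$ for the class structure $(V,\in,<)^*$. As in
Corollary~\ref{cor:classification}, this structure is provably bi-interpretable
with $(V,\in)$. The required extension of $\IS{n}$ consists of the arithmetical
sentences whose translations are provable in $\ZFH$.
\end{proof}

It remains to assemble the proof of our main result.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Item (1) is Theorem~\ref{thm:complete}.

For (2), choose $m_0$ so that every $m\geq m_0$ is adequate. Fix such an $m$,
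and let $X$, $F$, and $r$ be as in Theorem~\ref{thm:cover}. There are linear
orders of every non-zero countable Scott rank; this follows from work of
Ash~\cite{ash}, as explained at the end of~\cite{mr}. So by
Proposition~\ref{prop:gaifman}, every completion of $\PA^*$ has models of all
ranks greater than $\omega$.

Let $T$ be the theory of $F(\NN,X)$. It extends $U$, and it has a model of rank
$m$ by Theorem~\ref{thm:finite}. If $\K\equiv(\NN,X)$ has rank $\alpha>\omega$,
then $F(\K)$ is a model of $T$ of rank $\alpha$, by Theorem~\ref{thm:cover} and
Lemma~\ref{lem:coverrank}. Together with (1) this gives
$SS(T)=\{m\}\cup(\omega,\omega_1)$.

For $\gamma=\omega$, add to $\PA^*$ the $\forall_r$ sentences true in $(\NN,X)$.
The resulting theory is arithmetical in $X$, so by Tarski's theorem it has a
completion different from the theory of $(\NN,X)$. The prime model $\K_0$ of
this completion has standard part $(\NN,X)$, and so it is non-standard. All its
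elements are definable, and by induction it does not define $\omega$. Hence
$SR(\K_0)=\omega$ by Theorem~\ref{thm:definesomega}. Applying $F$ to the
countable models of the theory of $\K_0$ as before, we see that the theory of
$F(\K_0)$ is a completion of $U$ with Scott spectrum
$\{\omega\}\cup(\omega,\omega_1)$.

Item (3) now follows from Lemma~\ref{lem:adequate}, Theorem~\ref{thm:isigma},
and the fact that $SR(\NN)=1$.
\end{proof}

\end{document}
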